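\documentclass[11pt]{extarticle}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,microtype,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\m}{\mathcal}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\ee}{\mathrm e}
\newcommand{\Ex}{\mathbb E}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\cyc}{cyc}

\title{A complete diameter theorem for the transposition distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kleitman's diameter theorem and the Complete Intersection Theorem of Ahlswede and Khachatrian describe the largest families of sets of a given diameter. We prove their counterpart for permutations of $\{1,\ldots,n\}$ with the transposition distance, for every diameter and all $n$ larger than an absolute constant. Equivalently, for every $t$ we find the maximum size of a family in which $\sigma^{-1}\tau$ always has more than $t$ cycles. This was previously known for constant $t$. The maximum is attained by a ball around a symmetric subgroup, with a parity condition on its boundary if the diameter is even. We also prove a stability result.
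\end{abstract}

\section{Introduction}

We write $[a,b]:=\{a,\ldots,b\}$ and $[n]:=[1,n]$. A family of sets is {\it $t$-intersecting} if every two of its members share at least $t$ elements. The problem of finding the largest $t$-intersecting family of $k$-subsets of $[n]$ goes back to Erd\H os, Ko and Rado \cite{EKR}. It was solved for all parameters by Ahlswede and Khachatrian \cite{AK}: the maximum is attained by a {\it Frankl family}, formed by the $k$-sets that have at least $t+r$ elements in $[t+2r]$. This is a statement about families of bounded diameter, as are the theorem of Kleitman \cite{Kl} for the Boolean cube and its extension to larger alphabets \cite{AK2}.

Let $\Sigma_n$ be the group of permutations of $[n]$. It carries two standard distances that are invariant under multiplication on both sides. The first is the Hamming distance. Its diameter problem, that is, the problem of families in which every two permutations agree in at least $t$ points, was raised by Deza and Frankl \cite{DF}. For $t=1$ the extremal families were found in \cite{CK,LM}. For large $n$, Ellis \cite{Ell} proved a Hilton--Milner type theorem, and Inozemtsev and Kupavskii \cite{IK} determined how the size of such a family is limited by its distance from the nearest star. Ellis, Friedgut and Pilpel \cite{EFP} solved the problem for constant $t$ and large $n$. After further progress, including \cite{KZ,KLMS}, it was recently solved for all $t$.

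\begin{thm}[Keller, Kupavskii, Lifshitz and Sheinfeld, \cite{KKLS}]\label{thmkkls}
Let $n$ be large enough and $1\le t\le n$. Among the families in $\Sigma_n$ whose members pairwise agree in at least $t$ points, the maximum size is attained, for some $r$, by the family of permutations with at least $t+r$ fixed points in $[t+2r]$.
\end{thm}

The second is the {\it transposition distance}, or Cayley distance, $d(\sigma,\tau)$. It is the least number of transpositions needed to turn $\sigma$ into $\tau$. If $\cyc$ denotes the number of cycles and $P_\sigma$ is the permutation matrix of $\sigma$, then
$$d(\sigma,\tau)=n-\cyc(\sigma^{-1}\tau)=\operatorname{rank}(P_\sigma-P_\tau).$$
From now on, {\it diameter} refers to this distance. Permutations that agree in $t<n$ points satisfy $\cyc(\sigma^{-1}\tau)\ge t+1$. The latter condition is much weaker, since it may hold for permutations that agree nowhere. The corresponding extremal problem was recently solved for constant $t$ by spectral methods.

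\begin{thm}[Liao and Yang, \cite{LY}]\label{thmly}
Fix $t\ge1$ and let $n\ge n_0(t)$. If $\FF\subset\Sigma_n$ has diameter at most $n-t-1$, then $|\FF|\le (n-t)!$ for even $n-t$, and $|\FF|\le (n-t+1)!/2$ for odd $n-t$.
\end{thm}

In this paper we solve the problem for every diameter. We first describe the families that replace the Frankl families. We regard $\Sigma_m$ as the subgroup of $\Sigma_n$ that fixes all points of $[m+1,n]$. Given $D\in[2,n-2]$, put $h:=2\lfloor D/2\rfloor+2$, and for $0\le r\le \lfloor D/2\rfloor$ define
$$\m B_r:=\{\sigma\in\Sigma_n: d(\sigma,\Sigma_{h-2r})\le r\}.$$
If $t=n-h$, then $\m B_r$ consists of the permutations that have at least $t+r$ cycles inside a fixed set of $t+2r$ points (see Section~\ref{sec2}). Put
$$\m A_r:=\begin{cases}\m B_r&\text{if $D$ is odd},\\
\m B_r\setminus\{\sigma:\ \sigma\text{ is odd and } d(\sigma,\Sigma_{h-2r})=r\}&\text{if $D$ is even}.\end{cases}$$
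The diameter of $\Sigma_m$ is $m-1$. Hence two members of $\m B_r$ are at distance at most $h-1$, and equality requires both of them to be at distance $r$ from $\Sigma_{h-2r}$. Since two even permutations are at even distance, $\m A_r$ has diameter at most $D$. We call the families $\FF$ and $\alpha\FF\beta$, where $\alpha,\beta\in\Sigma_n$, {\it isomorphic}. Our main result is as follows.

\begin{thm}\label{thmmain}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $D\in[2,n-2]$. If $\FF\subset\Sigma_n$ has diameter at most $D$, then
$$|\FF|\le\max_{0\le r\le\lfloor D/2\rfloor}|\m A_r|.$$
For even $D$, equality implies that $\FF$ is isomorphic to some $\m A_r$. For odd $D$, equality implies that both the even part and the odd part of $\FF$ are isomorphic to the even part of some $\m A_r$.
\end{thm}

The remaining values of $D$ are trivial. The bounds in Theorem~\ref{thmly} are equal to $|\m A_0|$. It follows from \eqref{eqsize} below that $|\m B_1|>|\m B_0|$ exactly when $n(n-1)>(h-1)(3h-4)$, so these bounds fail once $D$ drops below roughly $n/\sqrt3$. As $D$ decreases further, the best $r$ grows. Stirling's formula applied to \eqref{eqsize} shows that at $D\approx2.67\,n^{2/3}$ it jumps from about $0.03D$ to about $D/2$. We will not use these remarks. For even $D$, the last family $\m A_{D/2}$ is an ordinary ball of radius $D/2$.

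We also show that large families are close to one of the examples. We call a family {\it pure} if all its members have the same sign. The diameter of a pure family is even.

\begin{thm}\label{thmstab}
There are absolute constants $n_0,c_0>0$ such that the following holds for $n\ge n_0$ and even $D\in[2,n-2]$. Put $M:=\frac12\max_r|\m B_r|$. If $\FF\subset\Sigma_n$ is pure, has diameter at most $D$ and $|\FF|\ge n^{-c_0}M$, then $|\FF\setminus\m B|\le n^{-4}M$ for a family $\m B$ isomorphic to some $\m B_r$.
\end{thm}

Section~\ref{sec2} contains the notation and the estimates for the sizes of the examples. We prove Theorem~\ref{thmstab} in Section~\ref{sec3} and Theorem~\ref{thmmain} in Section~\ref{sec4}. We do not compute $n_0$, and the problem for small $n$ remains open.

The proof repeatedly passes to subfamilies with no popular restrictions, an idea taken from the spread approximation method of Kupavskii and Zakharov \cite{KZ}. In Step~1 we restrict both the moved points and the values of a permutation, as is done in \cite{KKLS}. To produce long cycles we use an inequality of Keevash and Lifshitz \cite{KL}, which was applied to independent sets in normal Cayley graphs in \cite{KLS}. The main new ingredient is the choice of the center. Among all spheres around cosets of symmetric subgroups, we take the one whose intersection with $\FF$ has the largest weight, and then show that the resulting ball has exactly the right diameter. This treats all $D$ simultaneously. We use neither Theorem~\ref{thmkkls} nor Theorem~\ref{thmly}.

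\section{The families $\m B_r$}\label{sec2}

We compose permutations from right to left and identify $\sigma$ with the set of pairs $(x,\sigma(x))$. A subset $X$ of such a set is a {\it partial permutation}, and $\FF[X]:=\{\sigma\in\FF:X\subset\sigma\}$. A {\it center of order} $m\in[n]$ is a family $\CC=\alpha\Sigma_m\beta$, or equivalently a family $\Sigma_n[X]$ with $|X|=n-m$. A center of order $1$ is a single permutation. We put
$$S(\CC,r):=\{\sigma:d(\sigma,\CC)=r\},\qquad B(\CC,r):=\{\sigma:d(\sigma,\CC)\le r\}.$$
When dealing with one center, we may and will assume that it is $\Sigma_m$. We often use the inequality $N!/(N-j)!\ge(N/\ee)^j$. Throughout, $n$ is large and all estimates are uniform in $D$.

Fix $m$. For $\sigma\in\Sigma_n$, its {\it projection} $\bar\sigma\in\Sigma_m$ is obtained by deleting the points of $[m+1,n]$ from the cycles of $\sigma$. Let us put these points back in increasing order. Each point $k$ either starts a new cycle or is inserted after some $j<k$, and the latter amounts to multiplication by $(j\,k)$ on the right. Thus there is a unique factorization
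$$\sigma=\bar\sigma\,(j_1\,k_1)\cdots(j_r\,k_r),\qquad m<k_1<\ldots<k_r\le n,\quad j_i<k_i.$$
Let $T(\sigma)$ be the set of edges $j_1k_1,\ldots,j_rk_r$. When we treat a set of edges as a graph, we merge $[m]$ into one vertex, the {\it root}. Then $T(\sigma)$ is a forest. Its components without the root correspond to the cycles of $\sigma$ that avoid $[m]$. Let $\nu(\sigma,\tau)$ be the {\it cycle rank} of the multigraph $T(\sigma)+T(\tau)$, that is, the least number of edges whose deletion leaves a forest. Gluing the two forests together one vertex at a time, we see that
\begin{equation}\label{eqnu}
\nu(\sigma,\tau)\le\big|\{x>m:\sigma(x)\ne x,\ \tau(x)\ne x\}\big|.
\end{equation}

\begin{lem}\label{lemdist}
We have $d(\sigma,\tau)\ge d(\bar\sigma,\bar\tau)+|T(\sigma)|+|T(\tau)|-2\nu(\sigma,\tau)$, with equality if $\nu(\sigma,\tau)=0$.
\end{lem}
\begin{proof}
The permutation $\sigma^{-1}\tau$ is a product of $\bar\sigma^{-1}\bar\tau$ and the transpositions from $T(\sigma)+T(\tau)$, in some order. Deleting a transposition from a product changes its distance to the identity by $\pm1$. Delete $\nu(\sigma,\tau)$ transpositions so that the remaining ones form a forest. If this forest has an edge, then it has a leaf $x$ other than the root. Let $g$ be the current product, and let $g'$ be the product without the edge at $x$. All factors of $g'$ fix $x$, and so $g=g'(j\,x)$ for some $j\ne x$. Hence $g$ has one cycle fewer than $g'$. Removing the leaves one by one proves the lemma.
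\end{proof}

In particular, $d(\sigma,\tau)=d(\bar\sigma,\tau)+|T(\sigma)|$ for $\tau\in\Sigma_m$, and
\begin{equation}\label{eqrad}
d(\sigma,\Sigma_m)=|T(\sigma)|=n-m-\big|\{\text{cycles of $\sigma$ that avoid }[m]\}\big|.
\end{equation}
Let $e_r(m)$ be the $r$-th elementary symmetric polynomial of the numbers $m,m+1,\ldots,n-1$. The factorization above gives
\begin{equation}\label{eqsize}
v(m,r):=|S(\Sigma_m,r)|=m!\,e_r(m),\qquad |\m B_r|=\sum_{j=0}^r v(h-2r,j).
\end{equation}
It also shows that the projection of a uniformly random element of $S(\Sigma_m,r)$, or of $\Sigma_n$, is uniform on $\Sigma_m$.

Until the last paragraph of the paper, $D$ is even. Thus $h=D+2\le n$. Let $M$ be as in Theorem~\ref{thmstab}, and put
$$q:=h\ \text{ if }h\ge4n^{2/3},\qquad q:=n/\sqrt h\ \text{ otherwise}.$$
Then $n^{2/3}/2\le q\le n$ and $h\le8q$. The next lemma says that each unit by which $m+2r$ falls short of $h$ costs a factor of about $q$.

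\begin{lem}\label{lemsize}
Let $m\in[n]$, $r\ge0$ and $m+2r=h-s$. If $s\ge0$, then
\begin{equation}\label{eqsmall}
v(m,r)\le2M\,(11/q)^s\max\{1,q/m\}\le Mn^2(11/q)^s.
\end{equation}
If $s\le 0$, then $v(m,r)\le Mn^{|s|+2}$.
\end{lem}
\begin{proof}
If $s=0$, then $v(m,r)\le|\m B_r|\le2M$. We use the following double counting inequality:
\begin{equation}\label{eqratio}
(r+1)\,e_{r+1}(m)\ge e_r(m)\sum_{k=m}^{n-1-r}k.
\end{equation}
For $s,r\ge1$ it gives $m\,e_{r-1}(m+1)\le e_r(m+1)$, because $n-m-1\ge 2r$. Since $e_r(m)=e_r(m+1)+m\,e_{r-1}(m+1)$, we get, for $s\ge1$ and all $r\ge0$,
\begin{equation}\label{eqstep}
v(m,r)\le\tfrac2{m+1}\,v(m+1,r).
\end{equation}

Let $s\ge0$ and $h<4n^{2/3}$. For $s\ge2$, \eqref{eqratio} gives $v(m,r+1)\ge\frac{q^2}3v(m,r)$. We apply \eqref{eqstep} once if $s$ is odd, and then increase $r$ until $s=0$. This proves \eqref{eqsmall}.

Let $s\ge0$ and $h\ge4n^{2/3}$. If $r\le h/4$, then $m+s\ge h/2$, and $s$ applications of \eqref{eqstep} give $v(m,r)\le2M(4\ee/h)^s$. If $r>h/4$, then $e_r(m)\le(n^2/2)^r/r!\le(2\ee n^2/h)^r$, and so
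$$v(m,r)\le h!\,(\ee/h)^{2r+s}(2\ee n^2/h)^r\le h!\,(\ee/h)^s\le2M(\ee/h)^s.$$

Finally, let $s\le0$. We have
\begin{equation}\label{eqcrude}
v(m,r)\le m\,v(m-1,r)\quad(m\ge2),\qquad v(m,r)\le n^2v(m,r-1)\quad(r\ge1).
\end{equation}
Using these, we reduce $m+2r$ to $h$ or $h-1$ and get $v(m,r)\le22Mn^{|s|+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thmstab}}\label{sec3}

In this section, $\FF$ is a pure family of diameter at most $D$ with $|\FF|\ge M/n$.

A {\it piece} is a non-empty family $\GG\subset S(\CC,r)$, given together with the center $\CC$ and the radius $r$. Let $m$ be the order of $\CC$. For $E\ge1$, we call the piece {\it $E$-large} if
$$m+2r\le h+E\qquad\text{and}\qquad|\GG|\ge Mn^{-E}.$$
By Lemma~\ref{lemsize}, an $E$-large piece satisfies
\begin{equation}\label{eqlarge}
m+2r\ge h-O(E)\qquad\text{and}\qquad|\GG|\ge n^{-O(E)}v(m,r).
\end{equation}
Our goal is to find an $O(1)$-large piece in $\FF$. We begin with two properties of large pieces. Put $Q:=q^{1.9}$. Since $n\le(2q)^{3/2}$, we have $n/Q=O(q^{-0.4})$.

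\begin{lem}\label{lemkernel}
For every $E$-large piece $\GG$ there is a set $X$ of $O(E)$ edges with the following properties. The family $\GG_X:=\{\sigma\in\GG:X\subset T(\sigma)\}$ has size at least $n^{-O(E)}|\GG|$, and a uniformly random $\sigma\in\GG_X$ satisfies $\Pr[Y\subset T(\sigma)\setminus X]\le Q^{-|Y|}$ for every set of edges $Y$.
\end{lem}
\begin{proof}
Take an inclusion-maximal $X$ with $|\GG_X|\ge Q^{-|X|}|\GG|$. Maximality gives the bound on the probabilities, and it remains to bound $j:=|X|$. The map $\sigma\mapsto(\bar\sigma,T(\sigma)\setminus X)$ is injective on $\GG_X$. Thus, if $2j\ge E$, then
$$Mn^{-E}Q^{-j}\le|\GG_X|\le v(m,r-j)\le Mn^2(11/q)^{2j-E},$$
which gives $j=O(E)$.
\end{proof}

We call such a set $X$ a {\it kernel} of $\GG$.

\begin{lem}\label{lemball}
Let $\GG\subset S(\CC,r)$ be an $E$-large piece. If $d(\sigma,\tau)\le D$ for all $\sigma\in\GG$, then $d(\tau,\CC)\le r+O(E+q^{0.6})$.
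\end{lem}
\begin{proof}
Put $r':=d(\tau,\CC)\le D+r=O(q+E)$. Take a kernel $X$ and a uniformly random $\sigma\in\GG_X$. The permutation $\tau$ moves at most $2r'$ points of $[m+1,n]$, and the expected number of edges of $T(\sigma)\setminus X$ that meet these points is at most $2r'n/Q$. By \eqref{eqnu}, we have $\nu(\sigma,\tau)=O(E+q^{0.6})$ with probability at least $2/3$.

The number of cycles of a uniformly random permutation of $[m]$ is a sum of independent indicators with means $1,\frac12,\ldots,\frac1m$. For $j\ge q^{0.6}$, it is therefore at least $j$ with probability at most $(1+\ln n)^j/j!\le n^{-j/3}$. Since $|\GG_X|\ge n^{-O(E)}v(m,r)$, we have $d(\bar\sigma,\bar\tau)\ge m-O(E+q^{0.6})$ with probability at least $2/3$. Lemma~\ref{lemdist} now gives $D\ge m+r+r'-O(E+q^{0.6})$, and it remains to use \eqref{eqlarge}.
\end{proof}

\subsection{\textbf{Step 1.} An approximate center}

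A random permutation $\pi$ satisfies $\cyc(\alpha^{-1}\pi)\ge j$ with probability roughly $1/j!$, up to a factor $(\log n)^{O(j)}$. We need the fact that two such conditions are noticeably harder to satisfy than one.

\begin{lem}\label{lemtwo}
Let $\alpha,\beta\in\Sigma_N$ and $|\alpha\cap\beta|=a$. If $\pi\in\Sigma_N$ is uniformly random, then for every positive integer $\ell\le(4j-a)/3$ we have
$$\Pr\big[\cyc(\alpha^{-1}\pi)\ge j,\ \cyc(\beta^{-1}\pi)\ge j\big]\le(4+4\ln N)^\ell/\ell!.$$
\end{lem}
\begin{proof}
We expose the values of $\pi$ one by one and maintain two bijections $\alpha',\beta'$ from the unexposed points to the unused values. Initially they are $\alpha,\beta$. Suppose that we expose $\pi(x)=y$. If $\alpha'(x)=y$, then we delete this pair from $\alpha'$. This happens exactly when a cycle of $\alpha^{-1}\pi$ is completed. Otherwise, we replace the pairs $(x,\alpha'(x))$ and $(\alpha'^{-1}(y),y)$ by the new pair $(\alpha'^{-1}(y),\alpha'(x))$. We treat $\beta'$ in the same way.

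Let us follow the quantity $|\alpha'\cap\beta'|$. If $y=\alpha'(x)=\beta'(x)$, then it drops by $1$. If $y$ equals exactly one of $\alpha'(x),\beta'(x)$, then there is only one new pair, and it grows by at most $1$. Let $u_2$ and $u_1$ be the numbers of steps of these two kinds. In any other step it grows by at most $2$. Let $u_0$ be the number of these other steps in which it does grow. In such a step the two new pairs are different, since otherwise $\alpha'(x)=\beta'(x)$ and a common pair is lost as well. So the new pair of one bijection is an old pair of the other, which means that $y=\alpha'\beta'^{-1}\alpha'(x)$ or $y=\beta'\alpha'^{-1}\beta'(x)$.

We have $u_2\le a+u_1+2u_0$, and the event in question implies $2u_2+u_1\ge2j$. Hence
$$3(u_0+u_1+u_2)\ge2(2u_2+u_1)+(u_1+2u_0-u_2)\ge4j-a.$$
When $k$ values are unused, the step is counted in $u_0+u_1+u_2$ with conditional probability at most $4/k$. The union bound over all sets of $\ell$ steps concludes the proof.
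\end{proof}

\begin{lem}\label{lemrough}
There is an absolute constant $c\in(0,0.001]$ such that $\FF\subset B(\CC,r)$ for some center $\CC$ of order $m$ and some $r$ with $m+2r\le h+q^{1-c}$.
\end{lem}
\begin{proof}
Let $\delta\in(0,0.1]$ be a small constant and put $c:=\delta^3$. In this proof, the constants in $O(\cdot)$ do not depend on $\delta$. Suppose that $\FF$ lies in a ball with $m+2r\le h+E$, where $q^{1-c}\le E\le h$. We will show that $\FF$ contains an $O(\delta E)$-large piece. If $\delta$ is small enough, then Lemma~\ref{lemball} places $\FF$ in a ball with $m+2r\le h+E/2$. The lemma follows by iteration, starting from $E=h$ and the ball of radius $D$ around a member of $\FF$. (If $h<q^{1-c}$, then this ball already works.)

Decreasing $r$ if necessary, we find $\GG\subset\FF\cap S(\Sigma_m,r)$ with $|\GG|\ge M/n^2$. Note that $m+2r\le2h$ and $h\le8n^cE$.

First, we enlarge the center by the points that are often moved. Take an inclusion-maximal set $U\subset[m+1,n]$ such that the family $\GG_1$ of those $\sigma\in\GG$ that move all points of $U$ has size at least $n^{-\delta|U|}|\GG|$. Put $j:=\lceil|U|/2\rceil$. For $\sigma\in\GG_1$, some $j$ edges of $T(\sigma)$ meet $U$, and there are at most ${|U|n\choose j}\le(2\ee n)^j$ choices for these edges. If $2j\ge E$, then
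$$Mn^{-2-2\delta j}\le|\GG_1|\le(2\ee n)^jv(m,r-j)\le(2\ee n)^jMn^2(11/q)^{2j-E}.$$
Since $q^2\ge n^{4/3}/4$, we get $|U|=O(E)$. Relabel the points so that $[m]\cup U=[m_1]$. From now on, projections and forests are taken with respect to $\Sigma_{m_1}$. For some $r_1\le r$, the family $\GG_1':=\GG_1\cap S(\Sigma_{m_1},r_1)$ has size at least $|\GG_1|/n$.

Second, we shrink the center using the values that are often taken. Take an inclusion-maximal partial permutation $X$ of $[m_1]$ with $|X|<m_1$ such that $\GG_2:=\{\sigma\in\GG_1':X\subset\bar\sigma\}$ has size at least $n^{-\delta^2|X|}|\GG_1'|$. Then $\GG_2$ is a piece of radius $r_1$ around the center $\Sigma_{m_1}[X]$, whose order is $m_2:=m_1-|X|=O(h)$. Put
$$x:=m_2+2r_1-h\le E+|U|-|X|.$$
We have $|\GG_2|\ge Mn^{-3-\delta|U|-\delta^2|X|}$. Comparing this with \eqref{eqsmall}, we get $|X|=O(E)$. Therefore,
\begin{equation}\label{eqg2}
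|\GG_2|\ge n^{-O(\delta^2E)}|\GG_1|\qquad\text{and}\qquad|\GG_2|\ge Mn^{-O(\delta E)}.
\end{equation}
It remains to show that $x\le O(\delta E)$.

By the maximality of $X$, the projections of two independent random members of $\GG_2$ share on average at most $1+m_2n^{-\delta^2}\le\delta E$ pairs outside $X$. Fix $\sigma_1,\sigma_2\in\GG_2$ for which this number is at most $\delta E$. Let $W$ be the set of points larger than $m_1$ that are moved by $\sigma_1$ or $\sigma_2$. Then $|W|\le4h$. By the maximality of $U$, for an integer $z\ge\delta E$ at most
$${4h\choose z}n^{-\delta z}|\GG_1|\le n^{-\delta z/2}|\GG_1|$$
members of $\GG_1$ move $z$ or more points of $W$. By \eqref{eqg2}, we can choose $z$ with $\delta E\le z=O(\delta E)$ so that at least half of all $\tau\in\GG_2$ move fewer than $z$ points of $W$. We may assume that $x\ge200z$.

For these $\tau$, Lemma~\ref{lemdist} and \eqref{eqnu} give $d(\bar\sigma_i,\bar\tau)\le D-2r_1+2z\le m_2-0.99x$ for $i=1,2$. In particular, $m_2\ge0.99x$. Identify $\Sigma_{m_1}[X]$ with $\Sigma_{m_2}$ and apply Lemma~\ref{lemtwo} with $j=0.99x$, $a\le 0.005x$ and $\ell=\lceil1.3x\rceil$. Since $x\ge\delta q^{1-c}$, there are at most $q^{-1.2x}m_2!$ possibilities for $\bar\tau$. There are at most $e_{r_1}(m_1)\le e_{r_1}(m_2)$ possibilities for $T(\tau)$, and so $|\GG_2|\le2q^{-1.2x}v(m_2,r_1)$. On the other hand, applying the first inequality of \eqref{eqcrude} $\lfloor0.98x\rfloor$ times and then Lemma~\ref{lemsize}, we get
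$$v(m_2,r_1)\le m_2^{0.98x}Mn^{0.02x+3}\le Mq^{1.1x}.$$
Thus $|\GG_2|\le2Mq^{-0.1x}$, and \eqref{eqg2} gives $x=O(\delta E)$.
\end{proof}

From now on $c$ is fixed, and the implied constants may depend on it.

\subsection{\textbf{Step 2.} Long cycles}

The {\it density} of $\m X\subset\Sigma_N$ is $\mu(\m X):=|\m X|/N!$. We call $\m X$ {\it global} if $|\m X[X]|/(N-|X|)!\le2^{|X|}\mu(\m X)$ for every partial permutation $X$. Choosing $X$ that maximizes $2^{-|X|}|\m X[X]|/(N-|X|)!$, we get the following.

\begin{obs}\label{obsglobal}
For every non-empty $\m X\subset\Sigma_N$ there is a partial permutation $X$ with $|X|\le\log_2(1/\mu(\m X))$ such that $\m X[X]$, viewed as a subfamily of $\Sigma_{N-|X|}$, is global and has density at least $\mu(\m X)$.
\end{obs}

For a function $f$ on $\Sigma_N$, let $f^{=k}$ be its orthogonal projection to the sum of the isotypic components indexed by the partitions with first part $N-k$. Norms of functions are taken with respect to the uniform probability measure. The following is a special case of \cite[Theorem~1.8]{KL}.

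\begin{thm}[Keevash and Lifshitz, \cite{KL}]\label{thmlevel}
There is an absolute constant $C$ such that, for every global $\m X\subset\Sigma_N$ of density $\mu$ and every $1\le k\le\min\{\frac18\log(1/\mu),10^{-5}N\}$, we have
$\|1_{\m X}^{=k}\|_2^2\le\mu^2\big(Ck^{-1}\log(1/\mu)\big)^k.$
\end{thm}

It is important that only one of the two families in the next lemma is required to be global.

\begin{lem}\label{lemcycle}
There is an absolute constant $\varepsilon>0$ such that the following holds for large $N$. If $\m X,\m Y\subset\Sigma_N$ have density at least $\ee^{-\varepsilon N}$ and $\m Y$ is pure and global, then $d(\sigma,\tau)\ge N-2$ for some $\sigma\in\m X$, $\tau\in\m Y$.
\end{lem}
\begin{proof}
Let $\eta\le10^{-5}$ be a small positive constant and put $\varepsilon:=\eta/10$. Pass to a pure subfamily that contains at least half of $\m X$, and apply Observation~\ref{obsglobal}. After multiplying both families on the left and on the right by the same permutations, we may assume that $\m X$ is a pure global subfamily of $\Sigma_L$ of density $\mu\ge\ee^{-2\varepsilon L}$, where $0.99N\le L\le N$. Let $\sigma\in\m X$ be uniformly random.

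An independent uniformly random $\tau\in\m Y$ satisfies $\Pr[Y\subset\tau]\le(6/N)^{|Y|}$ for all $Y$. So it has a cycle inside $[L+1,N]$ with probability at most $\sum_{\ell\ge1}0.06^\ell<1/2$. Condition on there being no such cycle, and let $\pi\in\Sigma_L$ be the projection of $\tau$. By \eqref{eqrad}, the sign of $\pi$ is constant and $d(\sigma,\tau)=d(\sigma,\pi)+N-L$. Each value of $\pi$ has probability at most $\ee^{2\varepsilon L}/L!$. Each pair of $\pi$ comes from a path of $\tau$ with inner points in $[L+1,N]$, and these paths use different pairs of $\tau$. Hence, for $Y\neq\emptyset$,
\begin{equation}\label{eqpi}
\Pr[Y\subset\pi]\le2\Big(\sum_{\ell\ge0}(0.01N)^\ell(6/N)^{\ell+1}\Big)^{|Y|}\le(13/L)^{|Y|}.
\end{equation}
If necessary, multiply $\pi$ by a fixed transposition so that $g:=\sigma^{-1}\pi$ has sign $(-1)^{L-1}$. This does not affect the bounds above. It now suffices to show that $g$ is an $L$-cycle with positive probability.

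Let $\rho$ be the standard $(L-1)$-dimensional representation of $\Sigma_L$. Its exterior power $\rho_k$ is the irreducible representation indexed by $(L-k,1^k)$ and has dimension ${L-1\choose k}$. Let $\chi_k$ be the character of $\rho_k$. The sum $\sum_{k=0}^{L-1}(-1)^k\chi_k(g)=\det(I-\rho(g))$ equals $L$ if $g$ is an $L$-cycle and $0$ otherwise. Since $\chi_{L-1-k}=\mathrm{sgn}\cdot\chi_k$, the terms with indices $k$ and $L-1-k$ are equal. Let $a_k$ and $b_k$ be the Frobenius norms of $\Ex\rho_k(\sigma)$ and $\Ex\rho_k(\pi)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eqhook}
L\cdot\Pr[g\text{ is an $L$-cycle}]\ge2-2\sum_{1\le k\le(L-1)/2}a_kb_k.
\end{equation}

Let $k\le\eta L$. Plancherel's formula gives ${L-1\choose k}a_k^2\le\mu^{-2}\|1_{\m X}^{=k}\|_2^2\le1/\mu$. We use Theorem~\ref{thmlevel} if $k\le\frac18\log(1/\mu)$, and the bound $1/\mu\le\ee^{8k}$ otherwise. In both cases $a_k^2\le(C'\eta)^k$ with an absolute $C'$. Next, $\rho_k$ is an orthogonal summand of the $k$-th exterior power of the permutation representation. Thus, by \eqref{eqpi},
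$$b_k^2\le\sum_{|I|=|J|=k}\Pr[\pi(I)=J]^2\le{L\choose k}k!\,(13/L)^k\le13^k.$$
For small $\eta$, we get $a_kb_k\le4^{-k}$.

For $\eta L<k\le(L-1)/2$, Plancherel's formula gives $a_k^2,b_k^2\le\ee^{2\varepsilon L}/{L-1\choose k}\le2^{-k/2}$. So the sum in \eqref{eqhook} is at most $1/3+o(1)$.
\end{proof}

\subsection{\textbf{Step 3.} The heaviest piece}

Put $E_0:=q^{1-c}$ and $R:=q^{1/2-c/10}$. We define the {\it weight} of a piece $\GG$ to be
$$|\GG|\,R^{-(m+2r)}.$$
By Lemmas~\ref{lemrough} and~\ref{lemsize}, $\FF$ contains an $E_0$-large piece and $|\FF|\le Mn^{O(E_0)}$.

Let $E\ge E_0$. If a piece $\GG\subset\FF$ is at least as heavy as some $E$-large piece, then it is $O(E)$-large. Indeed, write $m+2r=h+x$, so that $|\GG|R^{-x}\ge Mn^{-2E}$. For $x\ge0$ the bound on $|\FF|$ gives $x=O(E)$. For $x<0$, \eqref{eqsmall} gives $n^2(11R/q)^{|x|}\ge n^{-2E}$, and again $|x|=O(E)$.

Take the heaviest piece contained in $\FF$. It is $O(E_0)$-large. If its center has order $m\ge q/22$, then we call this piece $\GG$. Suppose that $m<q/22$. If $1+2r>h$, then $m=O(E_0)$. Otherwise, \eqref{eqsmall} gives
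$$Mn^{-O(E_0)}\le v(m,r)\le m^mv(1,r)\le Mn^{O(E_0)}(11m/q)^m.$$
In both cases $m=O(E_0\log n)$. The piece lies within distance $r+m$ of any point of its center. Hence $\FF$ contains an $O(E_0\log n)$-large piece with a center of order $1$. In this situation we let $\GG$ be the heaviest piece in $\FF$ among those with a center of order $1$.

For the rest of the section we fix $\GG$, its center $\CC=\Sigma_m$ and its radius $r$. Thus, $\GG=\FF\cap S(\CC,r)$ is $O(E_0\log n)$-large, and either $m=1$ or $m\ge q/22$.

\begin{lem}\label{lemspread}
Let $\sigma\in\GG$ be uniformly random and let $x,y>m$ be distinct points.
\begin{enumerate}[label=(\roman*)]
\item For every $j\ge -r$ we have $|\FF\cap S(\CC,r+j)|\le R^{2j}|\GG|$.
\item The points $x,y$ lie on a common cycle of $\sigma$ that avoids $[m]$ with probability at most $R^{-2}$.
\item The cycle of $\sigma$ through $x$ meets $[m]$ with probability at most $R^{-1}$.
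\item If $m>1$, then $\Pr[Y\subset\bar\sigma]\le R^{-|Y|}$ for every partial permutation $Y$ of $[m]$ with $|Y|<m$.
\end{enumerate}
\end{lem}
\begin{proof}
In each case we compare $\GG$ with the piece formed by the permutations in question. This is immediate in (i). By \eqref{eqrad}, in (ii) these permutations are at distance $r-1$ from $\Sigma_m(x\,y)$. In (iii) they are at distance $r-1$ from the symmetric group on $[m]\cup\{x\}$. If $m=1$, then they are also at distance $r-1$ from $(1\,x)$, and we use this center instead. In (iv) they are at distance $r$ from the center $\Sigma_m[Y]$, whose order is $m-|Y|$.
\end{proof}

Put
$$m^*:=\max\{m-2,0\},\qquad s:=D-m^*-2r,\qquad\kappa:=\log_q\frac{v(m,r)}{|\GG|}\ge0.$$
We have $m+2r=h-s$ if $m>1$, and $m+2r=h-s-1$ if $m=1$. In both cases, \eqref{eqsmall} gives
\begin{equation}\label{eqslack}
v(m,r)=O(M)\cdot(11/q)^s\qquad\text{if }s\ge0.
\end{equation}
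We are going to show that $s=0$. The next lemma is the key to this.

\begin{lem}\label{lemkey}
Let $\GG'\subset S(\CC,r')$ be a pure piece, not necessarily contained in $\FF$. Suppose that $\GG$ and $\GG'$ are both $E$-large, where $E\le q^{1-0.9c}$. Then there are $\sigma\in\GG$, $\tau\in\GG'$ with
$$d(\sigma,\tau)\ge m^*+r+r'-\err,\qquad\text{where }\
\err=\begin{cases}0&\text{if }E\le q^{0.1},\\ o(E)&\text{if }E>q^{0.1},\ m=1,\\ (1-c/4)\kappa+o(E)&\text{if }E>q^{0.1},\ m>1.\end{cases}$$
\end{lem}
\begin{proof}
We first deal with the forests and then with the projections.

Apply Lemma~\ref{lemkernel} to $\GG$, remove the resulting subfamily, and repeat while at least half of $\GG$ remains. We obtain disjoint subfamilies, each with a kernel of size $O(E)$, whose union $\GG^*$ has size at least $|\GG|/2$. Let $\sigma\in\GG^*$ be uniformly random, and let $X$ be the kernel of the subfamily that contains $\sigma$. Let $X'$ be a kernel of $\GG'$, and let $\tau\in\GG'_{X'}$ be uniformly random and independent of $\sigma$.

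Let $K$ consist of $[m]$ and the endpoints of the edges of $X$ and $X'$. Then $|K|=O(q)$. Let $H$ be the multigraph $(T(\sigma)\setminus X)+(T(\tau)\setminus X')$ with $K$ merged into one vertex. The cycle rank of a multigraph is the sum of the cycle ranks of a subgraph and of the contraction by this subgraph, and merging vertices does not decrease it. So $\nu(\sigma,\tau)$ is at most the cycle rank of $X+X'$ plus the number of cycles in $H$.

Let $W$ be the set of endpoints of the edges of $X'$ that lie outside $[m]$. The cycle rank of $X+X'$ is at most that of $T(\sigma)+X'$. Since both summands are forests, the latter is at most $|W|+1$ minus the number of components of $T(\sigma)$ that meet $W$ or contain the root. In turn, this is at most the number of points of $W$ in the root component plus the number of pairs of points of $W$ that share another component. By Lemma~\ref{lemspread}(ii),(iii), its expectation is $O(E/R+E^2/R^2)$.

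To count the cycles of $H$, we condition on the subfamily that contains $\sigma$ and use Lemma~\ref{lemkernel}. A loop is an edge inside $K$ with an endpoint outside $[m]$, so the expected number of loops is $O(Eq/Q)=O(E/R)$. The expected number of longer cycles is at most
$$\sum_{\ell\ge2}\big(|K|^2n^{\ell-1}+n^\ell\big)(2/Q)^\ell=O(q^2n/Q^2)=O(q^{-0.3}).$$
Altogether, $\nu_0:=\Ex\,\nu(\sigma,\tau)=O(E/R+E^2/R^2+q^{-0.3})$. This is $o(E)$, because $E/R^2\le q^{-0.7c}$. It is $o(1)$ if $E\le q^{0.1}$.

With probability at least $3/4$, the forest $T(\tau)$ is shared by at least $|\GG'_{X'}|/(4e_{r'}(m))$ members of $\GG'_{X'}$. By Markov's inequality, we can fix such a forest $T'$ with $\Ex[\nu(\sigma,\tau)\mid T(\tau)=T']\le2\nu_0$. The family
$$\m Y:=\{\bar\tau:\tau\in\GG',\ T(\tau)=T'\}\subset\Sigma_m$$
is pure and, by \eqref{eqlarge}, has density at least $n^{-O(E)}$. For at least $|\GG|/4$ permutations $\sigma\in\GG$, the cycle rank of $T(\sigma)+T'$ is at most $4\nu_0$. We call them {\it good}. For $E\le q^{0.1}$ this cycle rank is $0$. If $m=1$, then we are done by Lemma~\ref{lemdist}.

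Let $m\ge q/22$. By Observation~\ref{obsglobal}, $\m Y[Y]$ is global for some $Y$ of size $y=O(E\log n)=o(m)$. Put $N:=m-y$. We now work with the projections only, so we may multiply them by fixed elements of $\Sigma_m$ and assume that $Y$ is the identity on $[N+1,m]$. For a uniformly random $\sigma\in\GG$, let $z$ be the number of cycles of $\bar\sigma$ inside $[N+1,m]$. We claim that, with probability $1-o(1)$,
\begin{equation}\label{eqz}
z=0\ \text{ if }E\le q^{0.1},\qquad z\le(1-c/4)\kappa+o(E)\ \text{ otherwise}.
\end{equation}
If $E\le q^{0.1}$, then $\Ex z\le\sum_{\ell\ge1}(y/R)^\ell=o(1)$ by Lemma~\ref{lemspread}(iv). Let $E>q^{0.1}$. The same lemma shows that, with probability $1-o(1)$, at most $y/\sqrt R=o(E)$ of these cycles have length $1$. Next, put $\lambda:=\sum_{\ell\ge2}(\ee y/m)^\ell=O(E^2\log^2n/q^2)$. For $j\ge E/\log n$, a uniformly random element of $\Sigma_m$ has $j$ cycles of length at least $2$ inside $[N+1,m]$ with probability at most
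$$\frac{\lambda^j}{j!}\le\Big(\frac{O(E\log^3n)}{q^2}\Big)^j\le q^{-(1+c/2)j}.$$
Each value of $\bar\sigma$ has probability at most $q^\kappa/m!$. Taking $j=\lceil\kappa/(1+c/2)+E/\log n\rceil$, we get \eqref{eqz}.

Thus at least $|\GG|/5$ good permutations satisfy \eqref{eqz}. Project the corresponding $\bar\sigma$ further to $\Sigma_N$. The resulting family has density at least $q^{-\kappa}/5\ge n^{-O(E)}$. Since $E\log n=o(N)$, Lemma~\ref{lemcycle} applies to this family and $\m Y[Y]$. Using \eqref{eqrad} inside $\Sigma_m$, we find a good $\sigma$ that satisfies \eqref{eqz}, and $\bar\tau\in\m Y[Y]$, such that
$$d(\bar\sigma,\bar\tau)\ge(N-2)+(y-z)=m-2-z.$$
Lemma~\ref{lemdist} completes the proof.
\end{proof}

\subsection{\textbf{Step 4.} Removing the errors}

\begin{lem}\label{lemconst}
We have $0\le s=O(1)$, and the piece $\GG$ is $O(1)$-large.
\end{lem}
\begin{proof}
Let $\GG':=\FF\cap S(\CC,r+\Delta)$ be the largest intersection of $\FF$ with a sphere around $\CC$. By Lemma~\ref{lemspread}(i), we have $\Delta\ge0$ and
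\begin{equation}\label{eqcount}
M/n^2\le|\GG'|\le R^{2\Delta}|\GG|=q^{(1-c/5)\Delta-\kappa}\,v(m,r).
\end{equation}
So both $\GG$ and $\GG'$ are $E$-large for $E:=|s|+2\Delta+2$. Since $\GG$ is $O(E_0\log n)$-large, \eqref{eqlarge} and Lemma~\ref{lemball} give $E=O(E_0\log n)\le q^{1-0.9c}$. We apply Lemma~\ref{lemkey} to the pairs $(\GG,\GG)$ and $(\GG,\GG')$. As $\FF$ has diameter at most $D$, we obtain
\begin{equation}\label{eqtwo}
s\ge-\err,\qquad\Delta\le s+\err.
\end{equation}

Suppose that $E>q^{0.1}$. Then $v(m,r)\le Mq^{-s+o(E)}$. Indeed, for $s\ge0$ this follows from \eqref{eqslack}. If $s<0$ and $m>1$, then $|s|<m=O(q)$, and \eqref{eqcrude} gives $v(m,r)\le2Mm^{|s|}$. If $s<0$ and $m=1$, then $|s|=o(E)$ by \eqref{eqtwo}, and we use Lemma~\ref{lemsize}. Now \eqref{eqcount} and \eqref{eqtwo} give $\kappa+s\le(1-c/5)(s+\err)+o(E)$, that is,
\begin{equation}\label{eqloop}
\kappa+\tfrac c5(s+\err)\le\err+o(E)\le(1-c/4)\kappa+o(E).
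\end{equation}
Both terms on the left are non-negative. Hence $\kappa=o(E)$, and then $\err$ and $s+\err$ are $o(E)$ as well. By \eqref{eqtwo}, we get $|s|+2\Delta=o(E)$, which contradicts the definition of $E$.

Therefore $E\le q^{0.1}$, $\err=0$ and $0\le\Delta\le s$. By \eqref{eqcount} and \eqref{eqslack}, we have $n^{-2}\le O(1)\cdot(11q^{-c/5})^s$. This gives $s=O(1)$ and $E=O(1)$.
\end{proof}

\begin{lem}\label{lemmost}
Let $i\in\{0,1\}$, and let $\m H$ be a pure family such that $d(\sigma,\tau)\le D-i$ for all $\sigma\in\GG$, $\tau\in\m H$. Then $|\m H\setminus B(\CC,r+s-i)|\le M/n^4$.
\end{lem}
\begin{proof}
Suppose that $\GG':=\m H\cap S(\CC,r+\Delta)$ has size at least $M/n^5$. It suffices to show that $\Delta\le s-i$, and we may assume that $\Delta\ge0$. By Lemmas~\ref{lemconst} and~\ref{lemball}, we have $\kappa=O(1)$ and $\Delta=O(q^{0.6})$, and both $\GG$ and $\GG'$ are $E$-large for some $E=O(\Delta+1)$. Lemma~\ref{lemkey} gives $\Delta\le s-i+\err$. If $E>q^{0.1}$, then this says that $\Delta=o(E)$, which is impossible. So $\err=0$.
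\end{proof}

We apply Lemma~\ref{lemmost} with $\m H=\FF$ and $i=0$. Together with Lemma~\ref{lemspread}(i) and \eqref{eqslack}, it gives
\begin{equation}\label{eqfinal}
|\FF|-M/n^4\le2R^{2s}|\GG|\le O(M)\cdot(11q^{-c/5})^s.
\end{equation}
Put $c_0:=c/10$ and recall that $q\ge n^{2/3}/2$. If $|\FF|\ge n^{-c_0}M$, then \eqref{eqfinal} forces $s=0$. Hence all but at most $M/n^4$ members of $\FF$ lie in $B(\CC,r)$. If $m>1$, then $m+2r=h$, and this ball is $\m B_r$. If $m=1$, then $r=D/2$, and this ball is contained in $\m B_{D/2}$. This proves Theorem~\ref{thmstab}.

\section{Proof of Theorem~\ref{thmmain}}\label{sec4}

Let $D$ be even, and let $\FF_0$ be a family of diameter at most $D$. We treat two situations at once:
\begin{enumerate}[label=(\alph*)]
\item $|\FF_0|\ge\max_r|\m A_r|$;
\item $\FF_0$ is pure and $|\FF_0|\ge M$.
\end{enumerate}
Exactly half of each $\m B_r$ is even, so $|\FF_0|\ge M$ in both situations. Let $\FF$ be the larger of the even and odd parts of $\FF_0$, and let $\epsilon$ be the sign of its members. Then $|\FF|\ge M/2$. Section~\ref{sec3} provides an $O(1)$-large piece $\GG=\FF\cap S(\CC,r)$ with $\CC=\Sigma_m$ and $m^*+2r=D$. By \eqref{eqfinal}, we have $v(m,r)\ge|\GG|\ge M/5$. Put
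$$\m A:=B(\CC,r-1)\cup\{\sigma\in S(\CC,r):\mathrm{sgn}\,\sigma=\epsilon\}.$$
If $m>1$, then $\m A$ equals $\m A_r$ or $(1\,2)\m A_r$. The same holds if $m=1$. Indeed, then $\epsilon=(-1)^r$ and $\m A$ is the ball of radius $r=D/2$ around the identity. The distances from any permutation to the identity and to $(1\,2)$ differ by exactly $1$, so replacing $\CC$ by $\Sigma_2$ does not change $\m A$.

Apply Lemma~\ref{lemmost} to $\FF$ with $i=0$. The members of $\FF_0\setminus\FF$ are at odd distance from those of $\GG$, so the lemma also applies to $\FF_0\setminus\FF$ with $i=1$. We get $|\FF_0\setminus\m A|\le2M/n^4$. The family $\m A$ has at most $M$ members of sign $\epsilon$. Thus, in both (a) and (b),
\begin{equation}\label{eqmissing}
\text{at most $2M/n^4$ permutations of sign $\epsilon$ from $\m A$ are not in $\FF_0$.}
\end{equation}

We claim that $\FF_0\subset\m A$. Suppose that $\tau\in\FF_0\setminus\m A$, and put $r':=d(\tau,\CC)$. Then either $r'>r$, or $r'=r$ and $\tau$ has sign $-\epsilon$. Relabel $[m+1,n]$ so that the points of this set moved by $\tau$ form the interval $[m+1,m+w]$, where $w\le2r'$. Consider the permutations $\sigma\in S(\CC,r)$ of sign $\epsilon$ such that $d(\bar\sigma,\bar\tau)\ge m^*$ and the larger endpoint of every edge of $T(\sigma)$ exceeds $m+w$. For each of them $\nu(\sigma,\tau)=0$, since no vertex of $T(\sigma)+T(\tau)$ is the larger endpoint of two edges. Lemma~\ref{lemdist} gives $d(\sigma,\tau)\ge D+r'-r$, and for $r'=r$ this distance is odd. So $d(\sigma,\tau)>D$, and $\sigma\notin\FF_0$.

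For $m>1$, there are $(m-1)!$ permutations of $[m]$ with one cycle and at least as many with two cycles, and these two kinds have opposite signs. Hence the number of permutations $\sigma$ as above is at least $(m-1)!\,e_r(m+w)$. This is also true for $m=1$. Let us show that
\begin{equation}\label{eqlast}
e_r(m)=O\big(e_r(m+w)\big).
\end{equation}
This is trivial for $r=0$, so let $r\ge1$. From $v(m,r)\ge M/5\ge h!/10$ and $m\le h-2r$ we get
$$\Big(\frac{\ee\,n(n-m)}r\Big)^r\ge e_r(m)\ge\frac{h!}{10\,m!}\ge\frac1{10}\Big(\frac h\ee\Big)^{2r},$$
and so $rh^2=O(n(n-m))$. Since $r,m\le h$, this implies $r=O(n^{2/3})$ and $n-m=\Omega(n)$. We also have $w\le2(D+r)=O(h)$, and $w=o(n)$ by Lemma~\ref{lemball}. Therefore \eqref{eqratio} gives $e_{i-1}(m+w)\le O(r/n^2)\cdot e_i(m+w)$ for $1\le i\le r$. Splitting the monomials of $e_r(m)$ according to the number $j$ of factors from $[m,m+w-1]$, we obtain
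$$e_r(m)\le\sum_{j=0}^r\frac{(w(m+w))^j}{j!}\,e_{r-j}(m+w)\le\exp\big(O(rh^2/n^2)\big)\,e_r(m+w),$$
which is \eqref{eqlast}. It follows that $\Omega(v(m,r)/m)=\Omega(M/n)$ permutations of sign $\epsilon$ from $\m A$ are not in $\FF_0$. This contradicts \eqref{eqmissing}, and so $\FF_0\subset\m A$.

In situation (a) we conclude that $\FF_0=\m A$, which proves the theorem for even $D$. In situation (b) we conclude that $|\FF_0|=M$ and that $\FF_0$ is isomorphic to the even part of $\m B_r$.

Finally, let $D$ be odd and let $\FF$ have diameter at most $D$. The even part and the odd part of $\FF$ are pure families of diameter at most $D-1$, and the families $\m B_r$ are the same for $D$ and $D-1$. By the result in situation (b), each part has size at most $\frac12\max_r|\m B_r|$, with equality only if it is isomorphic to the even part of some $\m B_r$. Since $\m A_r=\m B_r$ for odd $D$, the proof is complete.

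\begin{thebibliography}{99}
\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, {\it European J. Combin.} 18 (1997), 125--136.
\bibitem{AK2} R. Ahlswede and L. H. Khachatrian, The diametric theorem in Hamming spaces---optimal anticodes, {\it Adv. Appl. Math.} 20 (1998), 429--449.
\bibitem{CK} P. J. Cameron and C. Y. Ku, Intersecting families of permutations, {\it European J. Combin.} 24 (2003), 881--890.
\bibitem{Ell} D. Ellis, A proof of the Cameron--Ku conjecture, {\it J. London Math. Soc.} 85 (2012), 165--190.
\bibitem{EFP} D. Ellis, E. Friedgut and H. Pilpel, Intersecting families of permutations, {\it J. Amer. Math. Soc.} 24 (2011), 649--682.
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\it Quart. J. Math. Oxford} 12 (1961), 313--320.
\bibitem{DF} P. Frankl and M. Deza, On the maximum number of permutations with given maximal or minimal distance, {\it J. Combin. Theory Ser. A} 22 (1977), 352--360.
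\bibitem{IK} E. Inozemtsev and A. Kupavskii, Frankl's diversity theorem for permutations, arXiv:2602.11796.
\bibitem{KL} P. Keevash and N. Lifshitz, Sharp hypercontractivity for symmetric groups and its applications, arXiv:2307.15030.
\bibitem{KKLS} N. Keller, A. Kupavskii, N. Lifshitz and O. Sheinfeld, A complete intersection theorem for large permutation groups, arXiv:2607.00318.
\bibitem{KLMS} N. Keller, N. Lifshitz, D. Minzer and O. Sheinfeld, On $t$-intersecting families of permutations, {\it Adv. Math.} 445 (2024).
\bibitem{KLS} N. Keller, N. Lifshitz and O. Sheinfeld, Improved covering results for conjugacy classes of symmetric groups via hypercontractivity, {\it Forum Math. Sigma} 12 (2024).
\bibitem{Kl} D. J. Kleitman, On a combinatorial conjecture of Erd\H os, {\it J. Combin. Theory} 1 (1966), 209--214.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, {\it Adv. Math.} 445 (2024).
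\bibitem{LM} B. Larose and C. Malvenuto, Stable sets of maximal size in Kneser-type graphs, {\it European J. Combin.} 25 (2004), 657--673.
\bibitem{LY} J. Liao and Y. Yang, Linear Ellis--Friedgut--Pilpel theorem, arXiv:2612.19941.
\end{thebibliography}
\end{document}
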